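\documentclass{article}
\usepackage{amsmath,amssymb}
\def\cpb{\overline{\mathbb{CP}}_2}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\bf #1.}}
{\hfill\rule{.5em}{1em}\medskip}

\begin{document}
\title{Weyl Curvature Estimates from a Single\\ Seiberg-Witten Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of LeBrun's Seiberg-Witten estimates for the
Weyl curvature of a compact 4-manifold, and of the resulting obstruction
to Einstein metrics. The proof uses one solution of the unmodified
equations for the given metric. It needs no conformal change, no
auxiliary differential equation, and no pointwise bound on the spinor.
\end{abstract}

\section{Introduction}

An {\em Einstein metric} on a 4-manifold is a Riemannian metric whose
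trace-free Ricci curvature $\mathring r$ vanishes. Such metrics are
constrained by topology, because every metric on a compact oriented
4-manifold $M$ satisfies \cite{bes}
\begin{equation}\label{gb}
(2\chi+3\tau)(M)=\frac1{4\pi^2}\int_M
\left(2|W_+|^2+\frac{s^2}{24}-\frac{|\mathring r|^2}{2}\right)d\mu .
\end{equation}
Here $\chi$ is the Euler characteristic, $\tau$ the signature, $s$ the
scalar curvature, and $W_+$ the self-dual Weyl curvature. For an Einstein
metric, this gives the Hitchin-Thorpe inequality $2\chi+3\tau\geq0$, and
any positive lower bound for the integral of the first two terms gives more.

LeBrun \cite{weyl} obtained such a bound from the Seiberg-Witten
equations, with the constant $\frac{32}{57}$ below, and later \cite{ric}
raised the constant to $\frac23$. The purpose of this article is to give a
simpler proof, which yields the better constant directly.

\begin{main}\label{A}
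Let $(M,g)$ be a compact oriented Riemannian 4-manifold, with a spin$^c$
structure whose Seiberg-Witten invariant is non-zero. Let $c_1^+\neq0$ be
the self-dual part of the harmonic form representing its first Chern
class. Then
$$\frac1{4\pi^2}\int_M\left(2|W_+|^2+\frac{s^2}{24}\right)d\mu
\;\geq\;\frac23(c_1^+)^2\;>\;\frac{32}{57}(c_1^+)^2 .$$
\end{main}

As in \cite{weyl}, this rules out Einstein metrics on many blow-ups.

\begin{main}\label{B}
Let $X$ be a smooth compact oriented 4-manifold with a non-zero
Seiberg-Witten invariant and with $(2\chi+3\tau)(X)>0$. Then $X\#k\cpb$
carries no Einstein metric if $k>\frac13(2\chi+3\tau)(X)$. In particular,
it carries none if $k\geq\frac{25}{57}(2\chi+3\tau)(X)$.
\end{main}

The proof should be compared with its predecessors. LeBrun's idea is to
combine the Weitzenb\"ock formula for a Seiberg-Witten spinor $\Phi$ with
the Weitzenb\"ock formula for the associated self-dual 2-form
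$\sigma(\Phi)$. Since $\sigma$ is quadratic, the first formula involves
$|\nabla\Phi|^2$, while the second leads to $|\Phi|^2|\nabla\Phi|^2$.
Most of the work goes into reconciling the two.

In \cite{weyl}, this is done with the solution of the Yamabe problem and a
$C^0$ estimate for $\Phi$. In \cite{ric}, the first formula is multiplied
by $|\Phi|^2$. This gives an $L^3$ curvature estimate, which is converted
into an $L^2$ estimate by solving a generalized Yamabe problem. The
simplest earlier proof known to us \cite{surv,convex} instead uses the
conformal invariance of the Dirac operator, solves the Seiberg-Witten
equations for a family of metrics $f^{-2}g$, derives a weighted $L^3$
estimate for each, and then optimizes over $f$. Furuta and Matsuo
\cite{fm} give another approach, through a new class of perturbations of
the equations.

We apply the second formula to $\sigma(\Phi)/|\Phi|$. This form is
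homogeneous of degree one in $\Phi$, and its derivative is controlled by
$|\nabla\Phi|$ alone, so there is nothing to reconcile. The two formulas
can be subtracted, and the Cauchy-Schwarz inequality gives the $L^2$
estimate, just as it does for the scalar curvature alone \cite{witten,pol}.
This choice of test form is the only new ingredient. The smoothing used at
the zeros of $\Phi$ is the familiar one from Kato's inequality \cite{kato},
and the passage from Theorem \ref{est} below to Theorems \ref{A} and
\ref{B} follows \cite{weyl,ric}.

\section{Weyl Estimates}

Let $(M,g)$ be a compact connected oriented Riemannian 4-manifold without
boundary. Fix a spin$^c$ structure, with determinant line bundle $L$ and
positive spinor bundle $V_+$. Our normalizations are those of \cite{weyl}.
In particular, the natural quadratic map $\sigma:V_+\to\Lambda^+$ commutes
with parallel transport and satisfies $|\sigma(\Phi)|^2=|\Phi|^4/8$. Under
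suitable isometric identifications of the fibers of $V_+$ and $\Lambda^+$
with the quaternions and the imaginary quaternions, $2\sqrt2\,\sigma$ is the
Hopf map $v\mapsto v\,{\bf i}\,\bar v$.

The Seiberg-Witten equations, for a Hermitian connection $A$ on $L$ and a
section $\Phi$ of $V_+$, are
\begin{equation}\label{sw}
D_A\Phi=0,\qquad F_A^+=i\sigma(\Phi).
\end{equation}
When $c_1^+\neq0$, the Seiberg-Witten invariant is defined using small
generic perturbations of (\ref{sw}), and if it is non-zero, then (\ref{sw})
has a smooth solution \cite{KM,witten}. This section uses no other property
of the invariant.

We need two standard Weitzenb\"ock formulas. First \cite{KM,witten}, a
solution of (\ref{sw}) satisfies
$4\nabla_A^*\nabla_A\Phi+s\Phi+|\Phi|^2\Phi=0$, and hence
\begin{equation}\label{spinor}
\int_M\left(4|\nabla_A\Phi|^2+s|\Phi|^2+|\Phi|^4\right)d\mu=0 .
\end{equation}
Second \cite{bourg}, the Hodge Laplacian on self-dual 2-forms is
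$\nabla^*\nabla-2W_++\frac s3$. This operator is non-negative. Moreover, the
eigenvalues of $W_+$ are at least $-\sqrt{2/3}\,|W_+|$, since there are
three of them and their sum is zero. Thus every smooth self-dual 2-form
$\psi$ satisfies
\begin{equation}\label{form}
\int_M\left(|\nabla\psi|^2+\frac{s+2\sqrt6\,|W_+|}{3}\,|\psi|^2\right)
d\mu\geq0 .
\end{equation}

The key point is that (\ref{form}) passes from 2-forms to spinors, at the
cost of a factor of 4.

\begin{lem}\label{key}
For every Hermitian connection $A$ on $L$ and every smooth section $\Phi$
of $V_+$,
\begin{equation}\label{transfer}
\int_M\left(4|\nabla_A\Phi|^2+\frac{s+2\sqrt6\,|W_+|}{3}\,|\Phi|^2\right)
d\mu\geq0 .
\end{equation}
\end{lem}

\begin{proof}
Put $\varphi=2\sqrt2\,\sigma(\Phi)$ and $u=|\Phi|^2=|\varphi|$.
Differentiating $|\varphi|^2=u^2$, and differentiating
$\varphi=\Phi\,{\bf i}\,\bar\Phi$ in frames parallel along a curve, we get
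$$\langle\nabla\varphi,\varphi\rangle=u\,du,\qquad
|\nabla\varphi|^2\leq4u\,|\nabla_A\Phi|^2 .$$
For a constant $\varepsilon>0$, consider the smooth self-dual 2-form
$$\psi=\frac{\varphi}{\sqrt{u+\varepsilon}} .$$
Writing $t=u/(u+\varepsilon)\in[0,1)$, we have
$$(u+\varepsilon)|\nabla\psi|^2
=\left|\nabla\varphi-\frac{du\otimes\varphi}{2(u+\varepsilon)}\right|^2
=|\nabla\varphi|^2-\left(t-\frac{t^2}4\right)|du|^2
\leq|\nabla\varphi|^2 .$$
Hence $|\nabla\psi|^2\leq4|\nabla_A\Phi|^2$. Insert this bound in
(\ref{form}) and let $\varepsilon\to0$. Since $|\psi|^2=u-\varepsilon t$
converges uniformly to $|\Phi|^2$, we obtain (\ref{transfer}).
\end{proof}

This gives the main estimate of \cite{ric}, which is proved there on the
assumption that (\ref{sw}) is solvable for every metric conformal to $g$.

\begin{thm}\label{est}
If $(\Phi,A)$ is any solution of (\ref{sw}) for the metric $g$, then
$$\int_M\left(s-\sqrt6\,|W_+|\right)^2d\mu
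\;\geq\;\frac94\int_M|\Phi|^4d\mu\;\geq\;72\pi^2(c_1^+)^2 .$$
\end{thm}

\begin{proof}
Subtracting (\ref{spinor}) from (\ref{transfer}) gives
$$\int_M|\Phi|^4d\mu\leq
\frac23\int_M\left(\sqrt6\,|W_+|-s\right)|\Phi|^2d\mu ,$$
and the first inequality follows by Cauchy-Schwarz. Next, $iF_A$
represents $2\pi c_1(L)$, so the $L^2$-orthogonal projection of $iF_A^+$ to
the self-dual harmonic forms is $2\pi c_1^+$. Therefore
\begin{equation}\label{hodge}
\int_M|\Phi|^4d\mu=8\int_M|F_A^+|^2d\mu\geq32\pi^2(c_1^+)^2 ,
\end{equation}
which is the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The hypothesis provides a solution of (\ref{sw}). At each point, the
Cauchy-Schwarz inequality in $\mathbb R^2$ gives
$$\left(s-\sqrt6\,|W_+|\right)^2
\leq\left(1+\frac18\right)\left(s^2+48|W_+|^2\right)
=27\left(2|W_+|^2+\frac{s^2}{24}\right).$$
Integrating and applying Theorem \ref{est}, we find that
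$$\frac1{4\pi^2}\int_M\left(2|W_+|^2+\frac{s^2}{24}\right)d\mu
\geq\frac{72}{4\cdot27}(c_1^+)^2=\frac23(c_1^+)^2 .$$
The strict inequality holds because $\frac23=\frac{38}{57}$ and
$(c_1^+)^2>0$.
\end{proof}

The estimate for $W_+$ on which \cite{weyl} is built, Theorem 1 of that
paper, is not needed here. It too follows at once, with its equality clause.

\begin{cor}
Under the hypotheses of Theorem \ref{A}, put $|c_1^+|=\sqrt{(c_1^+)^2}$ and
define $\beta$ by $\int s^2d\mu=32\pi^2\beta\,(c_1^+)^2$. Then $\beta\geq1$
and
$$\|W_+\|_2\geq(3-2\beta^{1/2})\frac{2\pi}{\sqrt3}|c_1^+|
\geq(4-3\beta^{1/2})\frac{2\pi}{\sqrt3}|c_1^+| .$$
The last inequality is strict unless $\beta=1$.
\end{cor}

\begin{proof}
By (\ref{spinor}) and Cauchy-Schwarz, $\int s^2d\mu\geq\int|\Phi|^4d\mu$, so
$\beta\geq1$ by (\ref{hodge}). Theorem \ref{est} and the triangle
inequality give
$$\sqrt6\,\|W_+\|_2\geq6\sqrt2\,\pi|c_1^+|-\|s\|_2
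=2\sqrt2\,\pi(3-2\beta^{1/2})|c_1^+| .$$
Finally, $(3-2\beta^{1/2})-(4-3\beta^{1/2})=\beta^{1/2}-1$.
\end{proof}

\section{Einstein Metrics}

To apply Theorem \ref{A} to $M=X\#k\cpb$, we use three standard facts about
Seiberg-Witten invariants. All three are stated in
\cite[\S1 and Theorem 2.2]{os}, and the last is the blow-up formula of
Fintushel and Stern \cite{fs}. We regard $H^2(X)$ as a summand of $H^2(M)$.

\begin{enumerate}
\item[(i)] If a spin$^c$ structure has non-zero invariant, then its moduli
space has non-negative expected dimension; that is,
$c_1(L)^2\geq2\chi+3\tau$.

\item[(ii)] If $b_+>1$, the invariant does not depend on the metric. If
$b_+=1$, choose a time-orientation for the Lorentzian space
$H^2(\,\cdot\,,\mathbb R)$. Each spin$^c$ structure then has two invariants
$n^\pm$, one for each chamber. Small perturbations of (\ref{sw}) compute
$n^+$ when $c_1^+$ is future-pointing, and $n^-$ when it is past-pointing.

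\item[(iii)] Let a spin$^c$ structure on $X$ have first Chern class $a$,
with $a^2\geq(2\chi+3\tau)(X)$. Let $E_1,\dots,E_k$ be generators, of either
sign, of the $k$ copies of $H^2(\cpb,\mathbb Z)$. Then the structure extends
to one on $M$ with first Chern class $a+\sum E_j$ and the same invariant.
If $b_+=1$, this holds for both $n^+$ and $n^-$, with the time-orientation
induced from $X$.
\end{enumerate}

The choice of signs in the following argument is taken from
\cite{lno,weyl}; see also \cite{kot}.

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $g$ is an Einstein metric on $M=X\#k\cpb$. Let $a$ be the first
Chern class of a spin$^c$ structure on $X$ with non-zero invariant, and let
$a^+$ be its $g$-self-dual part on $M$. By (i),
$$(a^+)^2\geq a^2\geq(2\chi+3\tau)(X)>0 .$$
Choose the signs of the $E_j$ so that $a^+\cdot E_j\geq0$, and give $M$ the
spin$^c$ structure of (iii). Then
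\begin{equation}\label{dot}
c_1^+\cdot a^+=\Bigl(a+\sum E_j\Bigr)\cdot a^+\geq(a^+)^2>0 .
\end{equation}
The intersection form is positive definite on self-dual classes, so
Cauchy-Schwarz gives $(c_1^+)^2\geq(a^+)^2\geq(2\chi+3\tau)(X)$.

The invariant of this structure, computed using $g$, is non-zero. If
$b_+>1$, this is immediate from (ii) and (iii). If $b_+=1$, choose the
time-orientation so that the time-like class $a$ is future-pointing. Its
projection to any time-like line is then future-pointing, so the given
invariant of $X$ is $n^+$, and $a^+$ is future-pointing. By (\ref{dot}),
$c_1^+$ is a positive multiple of $a^+$. Thus $g$ also computes $n^+$,
which is non-zero by (iii).

Since $\mathring r=0$, equation (\ref{gb}) and Theorem \ref{A} now give
$$(2\chi+3\tau)(X)-k=(2\chi+3\tau)(M)\geq\frac23(c_1^+)^2
\geq\frac23(2\chi+3\tau)(X).$$
Hence $k\leq\frac13(2\chi+3\tau)(X)<\frac{25}{57}(2\chi+3\tau)(X)$.
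\end{proof}

\noindent{\bf Remark.} The borderline case $k=\frac13(2\chi+3\tau)(X)$ lies
outside the range treated in \cite{weyl}. It is excluded in \cite{ric} by a
separate argument with pseudo-holomorphic curves, which we do not revisit.

\end{document}
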